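\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{hyperref}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\x}{\mathbf{x}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\be}{\boldsymbol{\epsilon}}
\newcommand{\bx}{\boldsymbol{\xi}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ve}{\varepsilon}
\newcommand{\rd}{\,\mathrm{d}}
\DeclareMathOperator{\rad}{rad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

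\title[Campana points with small random coefficients]{Campana points and the mixed Waring problem with small random coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count Campana points of height at most $B$ on $\PP^{n-1}$, with $n+1$ boundary hyperplanes of multiplicities $m_0,\dots,m_n$, and solutions to the associated Waring problem. For general multiplicities the known asymptotic formulae need $\sum m_i^{-2}$ to be large. We show that an average over coefficients of size $B^\theta$, for arbitrarily small $\theta>0$, allows one to work with $\sum m_i^{-1}$ instead. Once $O(1/\theta)$ terms are discarded, this sum need only reach $2$ for Campana points and $1+\theta$ in Waring's problem, the latter value being best possible. The minor arcs are treated by the determinant method and the geometry of numbers.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
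\tableofcontents

\section{Introduction}

Let $2\leq m_0\leq\dots\leq m_n$ be integers and let $\cc\in\ZZ_{\neq0}^{n+1}$. Identify $\PP^{n-1}$ with the hyperplane $c_0x_0+\dots+c_nx_n=0$ in $\PP^n$, and give it the $\QQ$-divisor
$$
\Delta_\cc=\sum_{i=0}^n\left(1-\frac1{m_i}\right)\{x_i=0\}.
$$
The Campana points of height at most $B$ on the orbifold $(\PP^{n-1},\Delta_\cc)$ are counted by
$$
N_\cc(B)=\frac12\#\left\{\x\in\ZZ_{\neq0}^{n+1}:
\begin{array}{l}
\gcd(x_0,\dots,x_n)=1,~\max_i|x_i|\leq B\\
\text{$x_i$ is $m_i$-full for all $i$}\\
c_0x_0+\dots+c_nx_n=0
\end{array}\right\},
$$
an integer being $m$-full if each of its prime factors occurs at least $m$ times. The orbifold is log-Fano when
$$
\sigma=\sum_{i=0}^n\frac1{m_i}>1.
$$
In this range the conjecture of Pieropan, Smeets, Tanimoto and V\'arilly-Alvarado \cite{PSTV} predicts growth of order $B^{\sigma-1}$, possibly after a thin set has been removed.

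The case in which every $m_i$ equals $2$ is treated in \cite{VV} and, in low dimensions, in the recent preprint \cite{sq}. For general multiplicities, Browning and Yamagishi \cite{BY} obtain an asymptotic formula, with $c_n=-1$, provided that
\begin{equation}\label{eq:BY}
\sum_{0\leq i<n}\frac1{m_i(m_i+1)}\geq1.
\end{equation}
This is far from the log-Fano condition. If every $m_i$ equals $m$ it asks for $n\geq m^2+m$ rather than $n\geq m$, and if the $m_i$ are distinct it never holds. The quadratic dependence comes from Vinogradov's mean value theorem, and it is also present in the asymptotic formula for Waring's problem \cite[Cor.~14.7]{W}. Chow and Dietmann \cite{CD} have recently shown that $G(k)\ll k$, and Davidson \cite{D} represents all large integers by mixed powers when $\sigma\geq6.873$. These arguments restrict the variables to have many small prime factors, and so they give only lower bounds for the total number of solutions.

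Our aim is to show that a small average over $\cc$ removes the quadratic dependence. For $0<\theta\leq1$ put
\begin{equation}\label{eq:tau}
\tau(\theta)=\sum_{12/\theta\leq i\leq n}\frac1{m_i}.
\end{equation}
Thus $\tau(\theta)$ is obtained from $\sigma$ by deleting $\lceil12/\theta\rceil$ terms, a number that does not depend on the multiplicities.

\begin{thm}\label{t:1}
Let $0<\theta\leq1$, let $A=B^\theta$ and assume that $\tau(\theta)\geq1+\theta$. Let $\mathfrak C_\cc$ be the constant \eqref{eq:const}. There exists $\eta>0$ such that the following hold for all but $O(A^{n+1}B^{-\eta})$ vectors $\cc$ with $0<|c_i|\leq A$.
\begin{enumerate}
\item[(i)] We have
$
N_\cc(B)\geq\mathfrak C_\cc B^{\sigma-1}+O(A^{-1}B^{\sigma-1-\eta}).
$
\item[(ii)] If $\tau(\theta)\geq2$ then
$
N_\cc(B)=\mathfrak C_\cc B^{\sigma-1}+O(A^{-1}B^{\sigma-1-\eta}).
$
\end{enumerate}
\end{thm}

Unless otherwise indicated, implied constants may depend on $m_0,\dots,m_n$, on $\theta$ and on an arbitrarily small $\ve>0$, whose value may change from line to line. The constant $\mathfrak C_\cc$ does not depend on $B$. As in \cite{BY}, it is a convergent sum of Hardy--Littlewood constants. We shall see that $\mathfrak C_\cc\gg A^{-1}$ for a positive proportion of $\cc$, so the error terms save a power of $B$.

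When every $m_i$ equals $m$, part (ii) applies as soon as $n\geq2m+12/\theta$. Part (i) applies for $n\geq m+13\sqrt m$, with $\theta=m^{-1/2}$, which is asymptotically the whole log-Fano range. For any fixed $\theta$ the theorem also covers pairwise coprime multiplicities, such as the first $n+1$ primes, once $n$ is large.

\medskip

The arithmetic input is a bound for the number of powers in a \emph{progression}, by which we mean a set
$$
G=\{\xi_1g_1+\dots+\xi_dg_d:\xi_j\in\ZZ,~|\xi_j|\leq H_j\},
$$
where the $g_j$ lie in a vector space and $H_1,\dots,H_d\geq1$. We call $d$ the \emph{rank} and $V=H_1\cdots H_d$ the \emph{volume}.

\begin{thm}\label{t:2}
Let $k,d\in\NN$ and $C,P\geq1$, and let $G\subset\QQ$ be a progression of rank $d$ and volume $V$. Then
$$
\#\{x\in\NN\cap[1,P]:cx^k\in G\text{ for some integer }1\leq c\leq C\}\ll_{k,d,\ve}(CV)^{1/k}P^\ve.
$$
\end{thm}

The exponent $1/k$ is sharp, as one sees by taking $G$ to be an interval. Questions of this kind go back to Rudin's problem on squares in arithmetic progressions, for which see \cite{BGP}. There one seeks bounds independent of $P$, whereas the factor $P^\ve$ is harmless for us.

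The proof of Theorem \ref{t:2}, in \S\ref{s:prog}, uses Heath-Brown's $p$-adic form \cite{HB} of the determinant method of Bombieri and Pila \cite{BP}, with monomials selected by an ordering as in Broberg \cite{Br}. We impose a congruence on the single coordinate $x$. The usual descent through subvarieties would lose too much, and we replace it by an argument with residue classes, in the spirit of Gallagher \cite{G} and Walsh \cite{Wa}.

In \S\ref{s:HL} we apply the circle method. The mean square of the minor arcs over $\cc$ leads to a lattice point problem, as in the work of Br\"udern and Dietmann \cite{BD} and of Browning, Le Boudec and Sawin \cite{BLS}. Since our coefficients are small, we must show that badly shaped lattices are very rare. A greedy argument, of the type used by Tao and Vu \cite{TV1} in inverse Littlewood--Offord theory, reduces this to Theorem \ref{t:2}. The outcome is Theorem \ref{t:M}, from which Theorem \ref{t:1} is deduced in \S\ref{s:manin}.

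Theorem \ref{t:M} also yields the following result on the mixed Waring problem. For $\cc\in\NN^{n+1}$, let $R_\cc(N)$ be the number of solutions in positive integers of
$$
N=c_0x_0^{m_0}+\dots+c_nx_n^{m_n}.
$$

\begin{thm}\label{t:MW}
Let $0<\theta\leq\frac12$ and assume that $\tau(\theta)\geq1/(1-\theta)$. There exists $\eta>0$ with the following property. For every $N\in\NN$, and all but $O(N^{(n+1)\theta-\eta})$ vectors $\cc$ with $N^\theta\leq c_i\leq2N^\theta$, we have
$$
R_\cc(N)=\frac{\prod_{i=0}^n\Gamma(1+\frac1{m_i})}{\Gamma(\sigma)}\cdot
\frac{N^{\sigma-1}}{\prod_{i=0}^nc_i^{1/m_i}}\left(\mathfrak S_{\cc,\mathbf 1}(N)+O(N^{-\eta})\right),
$$
where $\mathfrak S_{\cc,\mathbf 1}(N)$ is the singular series \eqref{eq:SS}.
\end{thm}

The singular series is $\gg1$ for a positive proportion of $\cc$. The factor in front of it has order $N^{(1-\theta)\sigma-1}$, which tends to zero if $\sigma<1/(1-\theta)$. Hence the hypothesis is best possible, apart from the terms deleted in \eqref{eq:tau}. In particular the theorem goes beyond the square-root barrier $\sigma=2$. For comparison, the mean square estimate in \cite{BD} concerns about $3m$ variables of equal degree $m$, with coefficients larger than the powers $x_i^m$ themselves. Here $O(m/\delta)$ variables suffice when the coefficients are only of size $N^{\delta/m}$, for $0<\delta\leq 1$.

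Browning and Yamagishi \cite{BY} ask for an asymptotic formula for ascending powers, where $m_i=i+2$. In this case $\tau(\theta)\geq\log\frac{100+3\theta}{12+3\theta}>2$ when $n\geq100/\theta$ and $\theta\leq\frac12$. Theorem \ref{t:MW} therefore gives the formula for every large $N$ and almost all coefficients of size $N^\theta$, however small $\theta$ may be. It does not settle their question, in which every $c_i$ equals $1$. Indeed, none of our results gives an asymptotic formula for one fixed vector $\cc$.

\section{Powers in progressions: proof of Theorem \ref{t:2}}\label{s:prog}

\subsection{The determinant method}

In this subsection implied constants depend only on $k$, $d$ and $\ve$, and $\ve\in(0,1)$ is fixed. We may assume that $P$ is large, that $CV\leq P^k$, and that the set $\cB$ counted in Theorem \ref{t:2} is non-empty. For each $x\in\cB$ choose integers $c,\xi_1,\dots,\xi_d$ with
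$$
cx^k=g_1\xi_1+\dots+g_d\xi_d,\qquad 1\leq c\leq C,\quad|\xi_l|\leq H_l,
$$
and put $z_l=\xi_l/c$. We regard all of these quantities as functions on $\cB$.

Give the monomial $x^az_1^{b_1}\cdots z_d^{b_d}$ the \emph{weight} $a+k|\bb|$, where $|\bb|=b_1+\dots+b_d$. For non-empty $\cC\subset\cB$, let $h_\cC(j)$ be the dimension of the $\QQ$-vector space of functions on $\cC$ spanned by the monomials of weight at most $j$. Since $x^k=\sum g_lz_l$, we have $1\leq h_\cC(j)\leq k(j+1)^d$ for $j\geq0$. The partial sums of $h_\cC$ therefore cannot grow exponentially. Hence there is $D_0=D_0(k,d,\ve)$ such that every $\cC$ admits an integer $1\leq D\leq D_0$ with
\begin{equation}\label{eq:slow}
h_\cC(D)\leq\ve\sum_{0\leq j<D}h_\cC(j).
\end{equation}

Put $\lambda=\ve/(k(D_0+1)^d)$ and choose $\cC\subset\cB$ so as to maximise $\#\cC\cdot P^{-\lambda h_\cC(D_0)}$. Comparison with $\cB$ gives
\begin{equation}\label{eq:BC}
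\#\cB\leq P^\ve\#\cC.
\end{equation}
Comparison with the zero set of a polynomial gives the following property.
\begin{itemize}
\item[($*$)] A polynomial of weight at most $D_0$ that does not vanish identically on $\cC$ has at most $P^{-\lambda}\#\cC$ zeros in $\cC$.
\end{itemize}
Fix $D$ satisfying \eqref{eq:slow} for this $\cC$. Write $h(j)=h_\cC(j)$, with $h(j)=0$ for $j<0$, and put
$$
h=h(D),\qquad\Sigma=\sum_{j<D}h(j),\qquad Z=(CV)^{1/k}P^{3k\ve}.
$$

Order the monomials by weight, then by the exponent of $x$, and then lexicographically. Call a monomial \emph{standard} if, as a function on $\cC$, it is not a linear combination of smaller ones. The ordering is compatible with multiplication, so every divisor of a standard monomial is standard. Since $x^k$ is not standard, every standard monomial has $a<k$. Let $f_1,\dots,f_h$ be the standard monomials of weight at most $D$, in increasing order. For $j\leq D$, the first $h(j)$ of them form a basis for the span of the monomials of weight at most $j$.

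Let $E=\lfloor D/k\rfloor$. If $f$ is a monomial of weight at most $D$ then $c^Ef$ is a monomial in $x,c,\xi_1,\dots,\xi_d$. For $\x=(x_1,\dots,x_h)\in\cC^h$ we may therefore define the integer
$$
\Theta(\x)=\det\left(c(x_i)^Ef_j(x_i)\right)_{1\leq i,j\leq h}.
$$

\begin{lem}\label{lem:size}
We have $|\Theta(\x)|<Z^\Sigma$ for all $\x\in\cC^h$.
\end{lem}

\begin{proof}
Division by $z_l^t$ shows that at most $h(D-kt)$ of the $f_j$ have $b_l\geq t$. As $h(\cdot)$ is non-decreasing, the sum of $b_l$ over $f_1,\dots,f_h$ is at most
$\sum_{t\geq1}h(D-kt)\leq\Sigma/k$.

Next, the sum of $D-(a+k|\bb|)$ over $f_1,\dots,f_h$ equals $\Sigma$. Since $a<k$, the sum of $E-|\bb|$ is at most $\Sigma/k+h$. Using $C\leq P^k$ and \eqref{eq:slow}, we find that
$$
|\Theta(\x)|\leq h!\,P^{kh}C^h(CV)^{\Sigma/k}\leq h!\left((CV)^{1/k}P^{2k\ve}\right)^\Sigma,
$$
which is less than $Z^\Sigma$ for large $P$.
\end{proof}

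The $f_j$ are linearly independent on $\cC$, so $\Theta$ takes some non-zero value $\Theta_0$. Let $\mathcal P$ be the set of primes in $(Z,2Z]$ that do not divide $\Theta_0$. Lemma \ref{lem:size} shows that $\#\mathcal P\gg Z/\log P$. For $p\in\mathcal P$ and $y\in\ZZ$, put
$$
\cC(p,y)=\{x\in\cC:x\equiv y\bmod p,~p\nmid c(x)\}.
$$

\begin{lem}\label{lem:vanish}
Let $p\in\mathcal P$. For all but at most $\Sigma$ classes $y\bmod p$, the function $\Theta$ vanishes on $\cC(p,y)^h$.
\end{lem}

\begin{proof}
For $0\leq j\leq D$, let $L_j$ be the $\ZZ_{(p)}$-module of functions on $\cC$ spanned by the monomials of weight at most $j$. By Cramer's rule, the coefficients expressing such a monomial in terms of $f_1,\dots,f_h$ lie in $\Theta_0^{-1}\ZZ$. Hence $L_j$ is free with basis $f_1,\dots,f_{h(j)}$.

Multiplication by $x-y$ maps $L_{j-1}$ to $L_j$. The first $h(j-1)$ rows of its matrix form a square block $M_j-yI$, where $M_j$ is independent of $y$. Exclude the classes $y\bmod p$ that are eigenvalues of one of $M_1,\dots,M_D$ modulo $p$. There are at most $\Sigma$ of these. For the remaining $y$, each of the maps is injective with image a direct summand. Writing $L_{D-i}=N_i\oplus(x-y)L_{D-i-1}$, with $L_{-1}=0$, we obtain
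$$
L_D=\bigoplus_{i=0}^D(x-y)^iN_i,\qquad\operatorname{rank}N_i=h(D-i)-h(D-i-1).
$$
On $\cC(p,y)$, the functions in $(x-y)^iN_i$ take values in $p^i\ZZ_{(p)}$. Passing to a basis adapted to this decomposition multiplies $\Theta$ by a $p$-adic unit. Since $\sum_ii\operatorname{rank}N_i=\Sigma$, it follows that $p^\Sigma\mid\Theta(\x)$ for $\x\in\cC(p,y)^h$. Now apply Lemma \ref{lem:size}.
\end{proof}

We shall show that these residue classes cannot all be so degenerate unless $\cC$ is small. Choose $x_1,\dots,x_h\in\cC$ independently and uniformly. By ($*$), each row of the matrix $(f_j(x_i))$ lies in the span of the preceding rows with probability at most $P^{-\lambda}$. Thus $\Theta(\x)=0$ with probability $O(P^{-\lambda})$. A non-zero value of $\Theta$ has $O(1)$ prime factors exceeding $P^\ve$. Since $\lambda\leq\ve/2$, averaging produces a prime $\ell\in(P^\ve,2P^\ve]$ such that $\ell\mid\Theta(\x)$ with probability $O(P^{-\lambda})$.

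Partition $\cC$ into at most $\ell^{d+2}$ \emph{cells}, according to the class of $(x,c,\xi_1,\dots,\xi_d)$ modulo $\ell$. The class of $\Theta(\x)$ modulo $\ell$ depends only on the cells containing $x_1,\dots,x_h$. Suppose that $\Theta$ vanishes on $\cC(p,y)^h$, and let $\mathcal U$ be the union of the cells meeting $\cC(p,y)$. Then $\ell\mid\Theta(\x)$ for all $\x\in\mathcal U^h$, whence $\#\mathcal U\ll P^{-\lambda/h}\#\cC$.

For a cell $\mathcal K$, let $\nu_p(\mathcal K)$ be the number of $y\bmod p$ such that $\mathcal K$ meets $\cC(p,y)$. Summing over $y$ and using Lemma \ref{lem:vanish}, we deduce that
\begin{equation}\label{eq:cells}
\sum_{\mathcal K}\nu_p(\mathcal K)\#\mathcal K\ll(ZP^{-\lambda/h}+1)\#\cC\ll ZP^{-\lambda/h}\#\cC
\end{equation}
for each $p\in\mathcal P$.

Suppose now that $\#\cC\geq2Z\ell^{d+2}$. Then the cells with at least $Z$ elements contain at least half of $\cC$. In each of them select $Y=\lfloor Z/(\log P)^2\rfloor$ elements. For a selected element $x$, only $O(Y)$ primes $p\in\mathcal P$ divide $c(x)$ or one of the differences between $x$ and the other selected elements of its cell. Since $Y=o(\#\mathcal P)$, the average of $\nu_p(\mathcal K)$ over $p\in\mathcal P$ is at least $Y/2$ for each of these cells. The left hand side of \eqref{eq:cells} then has average at least $Y\#\cC/4$, which is impossible for large $P$.

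Thus $\#\cC<2Z\ell^{d+2}$, and \eqref{eq:BC} gives $\#\cB\ll(CV)^{1/k}P^{(3k+d+3)\ve}$. This proves Theorem \ref{t:2}.

\subsection{Full numbers and pairs}

We need some standard consequences of the existence of reduced bases (see \cite[\S3.5]{TV2}). Let $\Lambda$ be a lattice of rank at most $d$, and let $\lambda_1,\lambda_2,\dots$ be its successive minima with respect to a symmetric convex body $K$. Then
\begin{equation}\label{eq:minima}
\#(\Lambda\cap TK)\asymp_d\prod_j\max\{1,T/\lambda_j\}\qquad(T>0),
\end{equation}
and $\Lambda\cap K$ lies in a progression of rank at most $d$ and volume $O_d(\#(\Lambda\cap K))$, generated by elements of $\Lambda$. If every $\lambda_j\leq1$, then Minkowski's second theorem gives
\begin{equation}\label{eq:volume}
\#(\Lambda\cap K)\ll_d\frac{\operatorname{vol}(K\cap\RR\Lambda)}{\det\Lambda}.
\end{equation}

We shall work with two kinds of set $\cX\subset\NN\cap[1,B]$, to each of which we attach an exponent $\kappa$:
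\begin{enumerate}
\item[(P)] the integers $\gamma u^m\leq B$, for a given $\gamma\in\NN$, with $\kappa=1/m$;
\item[(F)] the $m$-full integers up to $B$, with $\kappa=1/(2m)$.
\end{enumerate}
In both cases $\#\cX\ll B^{1/m}$. Our estimates are uniform in $\gamma$.

\begin{lem}\label{lem:pairs}
Let $\cX$ be of kind {\rm(P)} or {\rm(F)}, let $r\in\{1,2\}$ and let $C\geq1$. Let $G\subset\QQ^r$ be a progression of rank $d$ and volume $V$. Then
$$
\#\{\vv\in\cX^r:c\vv\in G\text{ for some integer }1\leq c\leq C\}\ll_{m,d,\ve}B^{r/m+\ve}\left(\frac{C^3V}{B^r}\right)^\kappa.
$$
When $r=1$ one may replace $C^3$ by $C$.
\end{lem}

\begin{proof}
Let $r=1$. For kind (P), apply Theorem \ref{t:2} to $\gamma^{-1}G$. For kind (F), write an $m$-full integer as $bx^m$ with $x$ maximal. Then $b\mid x^{m-1}$, so each $x$ arises from $O(B^\ve)$ values of $b$. If $\beta\leq b<2\beta$, the trivial bound and Theorem \ref{t:2} show that the number of available $x$ is
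$$
\ll B^\ve\min\{B/\beta,\beta CV\}^{1/m}\leq B^\ve(BCV)^{1/(2m)}.
$$
It remains to sum over dyadic $\beta$.

Now let $r=2$. Write $G$ as the image of $\ZZ^d\cap K$ under a linear map $(\phi_1,\phi_2)$, where $K=\prod_j[-H_j,H_j]$. Let $T$ be the number of points of $\ZZ^d\cap K\cap\ker\phi_1$, let $U$ be their real span, and let $\pi:\RR^d\to\RR^d/U$ be the projection.

Since $U$ is spanned by integer points of $K$, every point of $\pi(\ZZ^d)\cap\pi(K)$ has a lift in $\ZZ^d\cap(d+1)K$. It then has at least $T$ lifts in $\ZZ^d\cap(d+2)K$. Hence $\#(\pi(\ZZ^d)\cap\pi(K))\ll V/T$. As $\phi_1$ factors through $\pi$, the first coordinates of $G$ lie in a progression of rank at most $d$ and volume $O(V/T)$. By the case $r=1$, there are
$$
O\big(B^{1/m+\ve}(CV/(TB))^\kappa\big)
$$
choices for the first coordinate $X$ of $\vv=(X,Y)$.

Fix $X$. The lattice of $(c,\bx)\in\ZZ^{d+1}$ with $\phi_1(\bx)=cX$ has $O(CT)$ points in $[-C,C]\times K$, as we see by taking differences for each $c$ and applying \eqref{eq:minima}. Thus $cY=\phi_2(\bx)$ lies in a progression of rank at most $d+1$ and volume $O(CT)$. This leaves $O(B^{1/m+\ve}(C^2T/B)^\kappa)$ choices for $Y$, and the lemma follows.
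\end{proof}

\section{The Hardy--Littlewood circle method}\label{s:HL}

Throughout this section $B$ is large, $0<\theta\leq1$, $A=B^\theta$ and
\begin{equation}\label{eq:hyp}
\tau(\theta)\geq1+\theta.
\end{equation}
Put $t=\lceil12/\theta\rceil\geq12$. Since the $m_i$ are non-decreasing, the sum of $1/m_i$ remains at least $\tau(\theta)$ when any $t$ indices are deleted. For a function $F$ of $\cc$, we write $\|F\|$ for its root mean square over the integer vectors with $0<|c_i|\leq2A$.

Let $N\in\ZZ$ and let $\bg\in\NN^{n+1}$, with $\gamma_i$ an $m_i$-full integer for each $i$. We wish to estimate
$$
M_{\cc,\bg}(B;N)=\#\left\{\mathbf u\in\NN^{n+1}:\gamma_iu_i^{m_i}\leq B\text{ for all $i$},~\sum_{i=0}^nc_i\gamma_iu_i^{m_i}=N\right\},
$$
when all $\gamma_i\leq B$. By orthogonality,
$$
M_{\cc,\bg}(B;N)=\int_{\RR/\ZZ}e(-\alpha N)\prod_{i=0}^nS_i(c_i\alpha)\rd\alpha,\qquad
S_i(\alpha)=\sum_{\gamma_iu^{m_i}\leq B}e(\alpha\gamma_iu^{m_i}).
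$$
Let $Q=B^\delta$, where $\delta=\min\{\theta,1/(6m_n)\}$. The major arcs $\mathfrak M$ are the disjoint intervals $|\alpha-a/q|\leq Q/(AB)$ with $1\leq a\leq q\leq Q$ and $\gcd(a,q)=1$. The minor arcs $\mathfrak m$ are their complement. We denote the two contributions to $M_{\cc,\bg}(B;N)$ by $M(\mathfrak M)$ and $M(\mathfrak m)$.

\subsection{Contribution from the major arcs}

This part is standard, and we follow \cite[\S2]{BY} while keeping track of $\cc$. Put
$$
G_i(q,b)=\frac1q\sum_{x\bmod q}e\left(\frac{bx^{m_i}}q\right),\qquad I_i(\lambda)=\int_0^1e(\lambda z^{m_i})\rd z.
$$
The singular series and singular integral are
\begin{align}
\mathfrak S_{\cc,\bg}(N)&=\sum_{q=1}^\infty\sum_{\substack{a\bmod q\\\gcd(a,q)=1}}e(-aN/q)\prod_{i=0}^nG_i(q,ac_i\gamma_i),\label{eq:SS}\\
\mathfrak J_\cc(\nu)&=\int_{-\infty}^\infty e(-\lambda\nu)\prod_{i=0}^nI_i(\lambda c_i)\rd\lambda.\notag
\end{align}
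We write $\rad(q)$ for the product of the primes dividing $q$, and $\gamma^{(q)}$ for the largest divisor of $\gamma$ that is coprime to $q$. The next result does not require $\gamma_i\leq B$.

\begin{lem}\label{lem:local}
Let $\gcd(a,q)=1$ and $\lambda\in\RR$. Then
$$
\left\|\prod_{i=0}^n\frac{G_i(q,ac_i\gamma_i)I_i(\lambda c_i)}{\gamma_i^{1/m_i}}\right\|
\ll\frac{\big(q(1+A|\lambda|)\big)^{-1-3\theta/4}}{\rad(q)}\prod_{i=0}^n\big(\gamma_i^{(q)}\big)^{-1/m_i}.
$$
\end{lem}

\begin{proof}
We have $I_i(\lambda)\ll(1+|\lambda|)^{-1/m_i}$. When $\gcd(b,q)=1$ we also have
$$
G_i(q,b)\ll\min\{q^{-1/m_i},~q^\ve\rad(q)^{-1/2}\}.
$$
The first bound is \cite[Thm.~4.2]{V}. The second follows by multiplicativity from \cite[Lemmas 4.3 and 4.4]{V}, which give $|G_i(p^l,b)|\leq m_ip^{-1/2}$ for $l\geq1$ and $p\nmid bm_i$.

Now $G_i(q,ac\gamma_i)$ is such a sum to the modulus $q/\gcd(q,c\gamma_i)$. The integer $\gamma_i/\gamma_i^{(q)}$ is $m_i$-full, so its radical is at most its $m_i$th root. Hence the $i$th factor in the lemma, with $c_i=c$, is
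$$
\ll q^\ve\big(\gamma_i^{(q)}\big)^{-1/m_i}\min\left\{\left(\frac{\gcd(q,c)}{q(1+|\lambda c|)}\right)^{1/m_i},\left(\frac{\gcd(q,c)}{\rad(q)}\right)^{1/2}\right\}.
$$
Furthermore,
$$
\frac1A\sum_{1\leq c\leq2A}\frac{\gcd(q,c)}{1+|\lambda|c}\leq\frac1A\sum_{l\mid q}\int_0^{2A}\frac{\rd y}{1+|\lambda|y}\ll q^\ve(1+A|\lambda|)^{-1+\ve}.
$$
We use the second term in the minimum for $i=0,1$. For $i\geq2$ we use the first term, together with Jensen's inequality and the fact that $2/m_i\leq1$. The lemma follows, since $\sum_{i\geq2}1/m_i\geq1+\theta$.
\end{proof}

The series $\sum_qq^{-\ve}\rad(q)^{-1}$ converges for every $\ve>0$, as its Euler product shows. Thus $\mathfrak S_{\cc,\bg}(N)$ and $\mathfrak J_\cc(\nu)$ converge absolutely. We put
$$
T_{\cc,\bg}(B;N)=\frac{\mathfrak S_{\cc,\bg}(N)\mathfrak J_\cc(N/B)}{\prod_{i=0}^n\gamma_i^{1/m_i}}.
$$

\begin{lem}\label{lem:major}
We have $\|M(\mathfrak M)-T_{\cc,\bg}(B;N)B^{\sigma-1}\|\ll A^{-1}B^{\sigma-1}Q^{-\theta/4}$.
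\end{lem}

\begin{proof}
Let $\alpha=a/q+\lambda/B$, with $q\leq Q$ and $|\lambda|\leq Q/A$. Splitting into classes modulo $q$ and summing by parts, as in \cite[Lemma 2.1]{BY}, gives
$$
S_i(c_i\alpha)=(B/\gamma_i)^{1/m_i}G_i(q,ac_i\gamma_i)I_i(\lambda c_i)+O(Q^2).
$$
Since $\mathfrak M$ has measure $O(Q^3/(AB))$, the error terms contribute $O(A^{-1}B^{\sigma-1-1/m_n}Q^5)$. This is acceptable because $Q^6\leq B^{1/m_n}$.

It remains to complete the sum over $q$ and the integral over $\lambda$. The missing terms have $q(1+A|\lambda|)>Q$. By Lemma \ref{lem:local} and Minkowski's inequality, their contribution has norm
$$
\ll B^{\sigma-1}Q^{-\theta/4}\sum_{q=1}^\infty\frac{q^{-\theta/2}}{\rad(q)}\int_{-\infty}^\infty\frac{\rd\lambda}{(1+A|\lambda|)^{1+\theta/2}}\ll A^{-1}B^{\sigma-1}Q^{-\theta/4},
$$
as required.
\end{proof}

\subsection{A mean value estimate}

The next result takes the place of Vinogradov's mean value theorem. It says that $r$ linear equations save the expected factor $(AB)^r$.

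\begin{lem}\label{lem:mean}
For $0\leq i\leq n$, let $\cX_i$ be a set of kind {\rm(P)} with $m=m_i$. If $\tau(\theta)\geq2$, the sets may instead all be of kind {\rm(F)}. Let $I\subset\{0,\dots,n\}$ omit at most two indices, and let $r\in\{1,2\}$. Then the number of solutions of
$$
\sum_{i\in I}c_i\vv_i=\mathbf 0,\qquad c_i\in\ZZ\cap[-4A,4A],\quad\vv_i\in\cX_i^r,
$$
is $O\big(B^\ve(AB)^{-r}\prod_{i\in I}(AB^{r/m_i})\big)$.
\end{lem}

\begin{proof}
Let $\kappa_i$ be the exponent attached to $\cX_i$. Our assumptions give
\begin{equation}\label{eq:kappa}
\sum_{i\in I\setminus J}\kappa_i\geq1\qquad\text{whenever $\#J\leq t-2$}.
\end{equation}
Give each point of $\cX_i^r$ the mass $B^{-r/m_i}$, and let $\mathbb E$ denote integration with respect to the product measure, which has total mass $O(1)$. Put $s=\#I$. For $\vv=(\vv_i)_{i\in I}$, let $\Lambda\subset\ZZ^s$ be the lattice of relations among the $\vv_i$, and put
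$$
\varrho(Y)=Y^{-s}\#(\Lambda\cap[-Y,Y]^s).
$$
We must show that $\mathbb E\,\varrho(4A)\ll B^\ve(AB)^{-r}$. Successive minima will be taken with respect to $[-1,1]^s$. There are three cases.

\medskip

\emph{Case 1: at most $s-r-1$ of the successive minima of $\Lambda$ are $\leq4A$.} Put $Z=A^{1/6}$. It follows from \eqref{eq:minima} that $\varrho(4A)\ll(Z/A)^{r+1}\varrho(Z)$. Since $Z^{r+4}\leq A$, it suffices to prove that
\begin{equation}\label{eq:small}
\mathbb E\,\varrho(Z)\ll Z^3B^{-r+\ve}.
\end{equation}

Let $J\subset I$ be a maximal subset such that the $\vv_j$ with $j\in J$ satisfy no non-trivial relation with integer coefficients in $[-2Z,2Z]$. A point of $\Lambda\cap[-Z,Z]^s$ is determined by its coordinates outside $J$, whence $\varrho(Z)\ll Z^{-\#J}$. This is satisfactory if $Z^{\#J+3}\geq B^r$.

Otherwise $\#J+3<12/\theta$. Fix $J$ and the vectors $\vv_j$ with $j\in J$. They generate a progression $G$ with all $H_j=2Z$. By maximality, for each $i\in I\setminus J$ there is an integer $1\leq c\leq2Z$ with $c\vv_i\in G$. By Lemma \ref{lem:pairs} and \eqref{eq:kappa}, the choices for these vectors have total mass
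$$
\ll B^\ve\prod_{i\in I\setminus J}\left(\frac{Z^{\#J+3}}{B^r}\right)^{\kappa_i}\leq\frac{B^\ve Z^{\#J+3}}{B^r}.
$$
Multiplying by $Z^{-\#J}$ gives \eqref{eq:small}.

\medskip

\emph{Case 2: the $\vv_i$ span $\QQ^r$, and all $s-r$ successive minima of $\Lambda$ are $\leq4A$.} Let $D$ be the largest absolute value of an $r\times r$ minor of the matrix $(\vv_i)$, and let $q$ be the greatest common divisor of these minors. The determinant of $\Lambda$ is the Euclidean norm of the vector of minors, divided by $q$. Thus $\varrho(4A)\ll A^{-r}q/D$, by \eqref{eq:volume}.

Relabel $I$ as $\{1,\dots,s\}$, in such a way that $D$ is attained by $\vv_1,\dots,\vv_r$. Fix these $r$ vectors, and fix one of the $O(B^\ve)$ possible divisors $q$ of $D$. Put
$$
\omega=\frac D{qB^r}\leq\frac1q.
$$
It suffices to show that the choices for $\vv_{r+1},\dots,\vv_s$ have total mass $O(B^\ve\omega)$. If $r=1$, each of them is a multiple of $q$ not exceeding $D$, and the claim follows from Lemma \ref{lem:pairs} and \eqref{eq:kappa}.

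Suppose that $r=2$. For $j\geq2$, let $e_j$ be the greatest common divisor of all the coordinates of $\vv_1,\dots,\vv_j$. Each $e_j$ divides $D$, so we may fix these integers at the cost of a factor $O(B^\ve)$. Put $g_j=\gcd(q,e_j)$, so that $g_{j+1}\mid g_j$.

Suppose that $\vv_1,\dots,\vv_j$ have been chosen, and that they extend to a tuple of the type being counted. The lattice they generate contains $e_j\mathbf u$, for some primitive $\mathbf u\in\ZZ^2$. Each of $\vv_1,\dots,\vv_{j+1}$ then lies in the lattice
$$
\Lambda_j=\{\mathbf y\in e_{j+1}\ZZ^2:q\mid\det(\mathbf y,e_j\mathbf u)\},
$$
whose index in $\ZZ^2$ is
$$
\frac{e_{j+1}^2q}{\gcd(q,e_je_{j+1})}\geq\frac{qg_{j+1}}{g_j}.
$$
By Cramer's rule and the maximality of $D$, the vector $\vv_{j+1}$ also lies in the parallelogram $\Pi=[-1,1]\vv_1+[-1,1]\vv_2$, which has area $4D$. Since $\vv_1,\vv_2\in\Lambda_j\cap\Pi$, it follows from \eqref{eq:volume} that $\Lambda_j\cap\Pi$ lies in a progression of rank $2$ and volume $O(Dg_j/(qg_{j+1}))$.

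We apply Lemma \ref{lem:pairs} for $j=2,\dots,s-1$ in turn. Writing $\kappa_*=\max\{\kappa_3,\dots,\kappa_s\}$, the total mass is
$$
\ll B^\ve\prod_{j=2}^{s-1}\left(\frac{\omega g_j}{g_{j+1}}\right)^{\kappa_{j+1}}
\leq B^\ve\omega^{\kappa_3+\dots+\kappa_s}q^{\kappa_*}
\leq B^\ve\omega^{\kappa_3+\dots+\kappa_s-\kappa_*}\leq B^\ve\omega,
$$
by \eqref{eq:kappa} with $\#J=3$.

\medskip

\emph{Case 3: $r=2$ and the vectors $\vv_i=(X_i,Y_i)$ are all proportional.} The first two cases have already proved the lemma for $r=1$. Here $\Lambda$ is the lattice of relations among the $X_i$. Moreover, for any fixed $j\in I$, all the $Y_i$ are determined by $Y_j$ and the $X_i$. By the case $r=1$ and \eqref{eq:hyp}, the contribution is therefore
$$
\ll\frac{B^\ve}{AB}\prod_{i\in I\setminus\{j\}}B^{-1/m_i}\leq\frac{B^\ve}{(AB)^2}.
$$
This completes the proof.
\end{proof}

Taking differences of coefficient vectors in the case $r=1$, we deduce that
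\begin{equation}\label{eq:first}
\#\left\{(c_i,X_i)_{i\in I}:|c_i|\leq2A,~X_i\in\cX_i,~\sum_{i\in I}c_iX_i=N'\right\}\ll\frac{B^\ve}{AB}\prod_{i\in I}(AB^{1/m_i}),
\end{equation}
uniformly in $N'\in\ZZ$, under the same hypotheses.

\subsection{Contribution from the minor arcs}

We now take $\cX_i$ to be the set of integers $\gamma_iu^{m_i}\leq B$. A small saving from one variable will suffice.

\begin{lem}\label{lem:point}
Let $\alpha\in\mathfrak m$ and $\vartheta\in\RR$. The number of $X\in\cX_0$ for which $\alpha X-\vartheta$ is within $1/A$ of an integer is $O(B^\ve(B/Q)^{1/m_0})$.
\end{lem}

\begin{proof}
Fix one such $X'$. For any other $X$, the difference $X-X'$ is the first coordinate of an integer point in
$$
K=\{(y,l)\in\RR^2:|y|\leq B,~|\alpha y-l|\leq2/A\}.
$$
If $K$ contains two independent integer points, then \eqref{eq:volume} gives $\#(\ZZ^2\cap K)\ll B/A\leq B/Q$. Otherwise $\ZZ^2\cap K$ consists of the points $\xi(q,a)$ with $|\xi|\leq H$, for some integer $H\geq 0$ and some primitive $(q,a)$ with $q\geq1$. If $H>2B/Q$, then $q<Q$ and $|\alpha q-a|<Q/(AB)$, contradicting $\alpha\in\mathfrak m$.

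In either case, on adjoining the generator $X'$, we see that $X$ lies in a progression of rank at most $3$ and volume $O(B/Q)$. Now apply Lemma \ref{lem:pairs}.
\end{proof}

\begin{lem}\label{lem:minor}
We have $\|M(\mathfrak m)\|\ll A^{-1}B^{\sigma-1+\ve}Q^{-1/(2m_0)}$.
\end{lem}

\begin{proof}
Let $w(c)=\max\{0,1-|c|/\lfloor4A\rfloor\}$, so that $w(c)\geq\frac13$ for $|c|\leq2A$. The Fej\'er kernel $W(\beta)=\sum_cw(c)e(c\beta)$ satisfies $0\leq W(\beta)\ll A(1+A|\beta|)^{-2}$ for $|\beta|\leq\frac12$. Expanding the square, we obtain
$$
A^{n+1}\|M(\mathfrak m)\|^2\ll\sum_{\cc\in\ZZ^{n+1}}|M(\mathfrak m)|^2\prod_{i=0}^nw(c_i)\leq\int_{\mathfrak m}\int_{\mathfrak m}\prod_{i=0}^nU_i(\alpha,\beta)\rd\alpha\rd\beta,
$$
where
$$
U_i(\alpha,\beta)=\sum_{X,Y\in\cX_i}W(\alpha X-\beta Y)\geq0.
$$
For each $Y\in\cX_0$, divide $\RR/\ZZ$ into intervals of length about $1/A$ and apply Lemma \ref{lem:point}. This gives
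$U_0(\alpha,\beta)\ll AB^{2/m_0+\ve}Q^{-1/m_0}$
for $\alpha\in\mathfrak m$ and all $\beta$. By orthogonality and Lemma \ref{lem:mean} with $r=2$,
$$
\int_0^1\int_0^1\prod_{i=1}^nU_i(\alpha,\beta)\rd\alpha\rd\beta\ll\frac{B^\ve}{(AB)^2}\prod_{i=1}^n(AB^{2/m_i}).
$$
The lemma follows on multiplying these bounds.
\end{proof}

\subsection{Final estimate}

Lemmas \ref{lem:major} and \ref{lem:minor} combine to give the following result.

\begin{thm}\label{t:M}
Assume \eqref{eq:hyp}. There exists $\eta>0$ such that
$$
\left\|M_{\cc,\bg}(B;N)-T_{\cc,\bg}(B;N)B^{\sigma-1}\right\|\ll A^{-1}B^{\sigma-1-\eta},
$$
uniformly in $N\in\ZZ$ and in $m_i$-full integers $1\leq\gamma_i\leq B$.
\end{thm}

To deduce Theorem \ref{t:MW}, put $A=N^\theta$ and $B=N/A$. Then $A=B^{\theta'}$, where $\theta'=\theta/(1-\theta)$ lies in $[\theta,1]$, and
$$
\tau(\theta')\geq\tau(\theta)\geq\frac1{1-\theta}=1+\theta'.
$$
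If all $c_i\geq A$, the conditions $u_i^{m_i}\leq B$ are automatic, so that $R_\cc(N)=M_{\cc,\mathbf 1}(B;N)$. For the same reason, Fourier inversion and Dirichlet's integral give
$$
\mathfrak J_\cc(N/B)B^{\sigma-1}=\frac{\prod_{i=0}^n\Gamma(1+\frac1{m_i})}{\Gamma(\sigma)}\cdot\frac{N^{\sigma-1}}{\prod_{i=0}^nc_i^{1/m_i}}\asymp A^{-1}B^{\sigma-1}.
$$
Theorem \ref{t:MW} now follows from Theorem \ref{t:M} and Chebyshev's inequality.

We also justify the remark made after Theorem \ref{t:MW}. Let $\pi_q$ be the proportion of $\x\bmod q$ with $q\mid x_i^{m_i}$ for all $i$, and let $r_q(N)$ be Ramanujan's sum. Lemma \ref{lem:local}, with $\lambda=0$, shows that $\|\mathfrak S_{\cc,\mathbf 1}(N)\|\ll1$ and that \eqref{eq:SS} may be averaged term by term over $A\leq c_i\leq 2A$. The mean is
$$
\sum_{q=1}^\infty r_q(N)\pi_q+o(1)=\prod_p\sum_{\substack{l\geq0\\p^l\mid N}}p^l(\pi_{p^l}-\pi_{p^{l+1}})+o(1)\geq\frac1{\zeta(n+1)}+o(1),
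$$
on keeping only the terms with $l=0$. By Cauchy's inequality, $\mathfrak S_{\cc,\mathbf 1}(N)\gg1$ for a positive proportion of $\cc$.

\section{Orbifold Manin on average: proof of Theorem \ref{t:1}}\label{s:manin}

We keep the notation of \S\ref{s:HL} and the assumption \eqref{eq:hyp}. Let $\mathcal W_m$ be the set of positive integers in which every prime factor has exponent between $m+1$ and $2m-1$. As in \cite{BY}, each positive $m$-full integer is uniquely of the form $wu^m$, with $w\in\mathcal W_m$ and $u\in\NN$. A square-free integer $d$ divides $wu^m$ if and only if $d/\gcd(d,w)$ divides $u$. M\"obius inversion therefore gives
\begin{equation}\label{eq:mob}
N_\cc(B)=\frac12\sum_{\be\in\{\pm1\}^{n+1}}\sum_{\w}\sum_{d=1}^\infty\mu(d)M_{\be\cc,\bg}(B;0),
\qquad\gamma_i=w_i\left(\frac d{\gcd(d,w_i)}\right)^{m_i},
\end{equation}
where $\w$ runs over $\prod_i\mathcal W_{m_i}$ and $\be\cc=(\epsilon_ic_i)_i$. Each $\gamma_i$ is $m_i$-full and divisible by $d$, so that $d^{m_i}\mid\gamma_i$ for square-free $d$.

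The quantity $T_{\cc,\bg}=T_{\cc,\bg}(B;0)$ is independent of $B$, and we define
\begin{equation}\label{eq:const}
\mathfrak C_\cc=\frac12\sum_{\be\in\{\pm1\}^{n+1}}\sum_\w\sum_{d=1}^\infty\mu(d)T_{\be\cc,\bg}.
\end{equation}
The following result shows that this series converges absolutely, and controls its tail.

\begin{lem}\label{lem:rankin}
There exists $\nu>0$ such that
$$
\sum_\w\sum_{d=1}^\infty\mu^2(d)(dw_0\cdots w_n)^\nu\,\|T_{\cc,\bg}\|\ll A^{-1}.
$$
\end{lem}

\begin{proof}
By Lemma \ref{lem:local} and Minkowski's inequality, the left hand side is
$$
\ll\frac1A\sum_{q=1}^\infty\frac{q^{-3\theta/4}}{\rad(q)}\sum_{\w,d}\mu^2(d)(dw_0\cdots w_n)^\nu\prod_{i=0}^n\big(\gamma_i^{(q)}\big)^{-1/m_i}.
$$
The inner sum is an Euler product in which each factor has $O(1)$ terms. The exponent of a prime in $dw_0\cdots w_n$ is at most $K=2\sum_im_i$. The factor at a prime $p\mid q$ is therefore $O(p^{K\nu})$.

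If $p\nmid q$, then the condition $p\mid d$ saves at least $p^{n+1}$, and the condition $p\mid w_i$ saves at least $p^{1+1/m_i}$. The factor at $p$ is thus $1+O(p^{K\nu-1-1/m_n})$. For small enough $\nu$ the inner sum is $O(q^{\theta/2})$, and the lemma follows.
\end{proof}

Let $L$ be a sufficiently small fixed power of $B$. Write
$$
N_\cc(B)=N^\flat_\cc(B)+N^\sharp_\cc(B),
$$
where $N_\cc^\flat(B)$ counts the points with $w_i\leq L$ for all $i$. Thus $N_\cc^\flat(B)$ is given by \eqref{eq:mob} with this restriction on $\w$, and $N^\sharp_\cc(B)\geq0$. In what follows, means are taken over $0<|c_i|\leq A$.

\begin{lem}\label{lem:flat}
There exists $\eta>0$ such that the mean of $|N^\flat_\cc(B)-\mathfrak C_\cc B^{\sigma-1}|$ is $O(A^{-1}B^{\sigma-1-\eta})$.
\end{lem}

\begin{proof}
First consider the terms with $d>L^{n+2}$. For each $\w$ and square-free $d$, there are at most $B^{1/m_0+1/m_1}d^{-2}$ choices for $u_0$ and $u_1$ in $M_{\be\cc,\bg}(B;0)$. Fix these, together with $c_0$ and $c_1$, and apply \eqref{eq:first} with $I=\{2,\dots,n\}$ and sets of kind (P). The mean of all these terms is
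$$
\ll A^{-1}B^{\sigma-1+\ve}L^{n+1}\sum_{d>L^{n+2}}d^{-2}\ll A^{-1}B^{\sigma-1+\ve}L^{-1}.
$$

There remain $O(L^{2n+3})$ terms, in each of which $\gamma_i\leq B$ for all $i$. We apply Theorem \ref{t:M} to each of them. The total error is acceptable because $L$ is a sufficiently small power of $B$. Finally, by Lemma \ref{lem:rankin}, completing the sum of main terms to \eqref{eq:const} introduces an error with mean $O(A^{-1}B^{\sigma-1}L^{-\nu})$.
\end{proof}

Part (i) of Theorem \ref{t:1} follows from Lemma \ref{lem:flat} and Markov's inequality.

For part (ii), assume that $\tau(\theta)\geq2$. The elements of $\mathcal W_m$ are $(m+1)$-full, so there are $O(Y^{1/(m+1)})$ of them up to $Y$. Hence the number of $wu^m\leq B$ with $w>L$ is at most
$$
B^{1/m}\sum_{\substack{w\in\mathcal W_m\\w>L}}w^{-1/m}\ll B^{1/m}L^{-1/(m(m+1))}.
$$
Every point counted by $N_\cc^\sharp(B)$ has a coordinate $x_j$ of this form, up to sign. Fix $j$, $x_j$, $c_j$ and the signs, and apply \eqref{eq:first} to the remaining indices, now with sets of kind (F). The mean of $N^\sharp_\cc(B)$ is then
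$$
\ll A^{-1}B^{\sigma-1+\ve}L^{-1/(m_n(m_n+1))}.
$$
Together with Lemma \ref{lem:flat} and Markov's inequality, this proves part (ii).

It remains to check that $\mathfrak C_\cc\gg A^{-1}$ for a positive proportion of $\cc$, assuming only \eqref{eq:hyp}. There are $\gg B^\sigma$ primitive vectors $\x=(u_0^{m_0},\dots,u_n^{m_n})\in[1,B]^{n+1}$. By the box principle, each is orthogonal to $\gg A^n/B$ integer vectors $\cc\in[-A,A]^{n+1}$. By \eqref{eq:first}, only $O(A^{n-1}B^{\sigma-1+\ve})$ of the resulting pairs $(\cc,\x)$ have some $c_j=0$. Thus the mean of $N_\cc^\flat(B)$ is $\gg A^{-1}B^{\sigma-1}$, and Lemma \ref{lem:flat} shows that the mean of $\mathfrak C_\cc$ is $\gg A^{-1}$. Since $\|\mathfrak C_\cc\|\ll A^{-1}$ by Lemma \ref{lem:rankin}, the claim follows from Cauchy's inequality.

\begin{thebibliography}{99}

\bibitem{BGP} E. Bombieri, A. Granville and J. Pintz, Squares in arithmetic progressions. \emph{Duke Math. J.} \textbf{66} (1992), 369--385.

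\bibitem{BP} E. Bombieri and J. Pila, The number of integral points on arcs and ovals. \emph{Duke Math. J.} \textbf{59} (1989), 337--357.

\bibitem{Br} N. Broberg, A note on a paper by R. Heath-Brown: ``The density of rational points on curves and surfaces''. \emph{J. reine angew. Math.} \textbf{571} (2004), 159--178.

\bibitem{BLS} T. Browning, P. Le Boudec and W. Sawin, The Hasse principle for random Fano hypersurfaces. \emph{Ann. of Math.} \textbf{197} (2023), 1115--1203.

\bibitem{BY} T. Browning and S. Yamagishi, Arithmetic of higher-dimensional orbifolds and a mixed Waring problem. \emph{Math. Z.} \textbf{299} (2021), 1071--1101.

\bibitem{BD} J. Br\"udern and R. Dietmann, Random Diophantine equations, I. \emph{Adv. Math.} \textbf{256} (2014), 18--45.

\bibitem{CD} S. Chow and R. Dietmann, A linear bound in Waring's problem. Preprint, 2026. (arXiv:2611.29821)

\bibitem{D} M. Davidson, Linear bounds and restricted moments in Waring's problem. Preprint, version of 27 November 2026. (arXiv:2611.38306)

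\bibitem{G} P. X. Gallagher, A larger sieve. \emph{Acta Arith.} \textbf{18} (1971), 77--81.

\bibitem{HB} D. R. Heath-Brown, The density of rational points on curves and surfaces. \emph{Ann. of Math.} \textbf{155} (2002), 553--595.

\bibitem{PSTV} M. Pieropan, A. Smeets, S. Tanimoto and A. V\'arilly-Alvarado, Campana points of bounded height on vector group compactifications. \emph{Proc. London Math. Soc.} \textbf{123} (2021), 57--101.

\bibitem{sq} \emph{Sums of three and four squarefull numbers.} Preprint, 2026. (arXiv:2612.27163)

\bibitem{TV2} T. Tao and V. Vu, \emph{Additive combinatorics}. Cambridge University Press, 2006.

\bibitem{TV1} T. Tao and V. Vu, Inverse Littlewood--Offord theorems and the condition number of random discrete matrices. \emph{Ann. of Math.} \textbf{169} (2009), 595--632.

\bibitem{VV} K. Van Valckenborgh, Squareful numbers in hyperplanes. \emph{Algebra Number Theory} \textbf{6} (2012), 1019--1041.

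\bibitem{V} R. C. Vaughan, \emph{The Hardy--Littlewood method}. 2nd ed., Cambridge University Press, 1997.

\bibitem{Wa} M. N. Walsh, The algebraicity of ill-distributed sets. \emph{Geom. Funct. Anal.} \textbf{24} (2014), 959--967.

\bibitem{W} T. D. Wooley, Nested efficient congruencing and relatives of Vinogradov's mean value theorem. \emph{Proc. London Math. Soc.} \textbf{118} (2019), 942--1016.

\end{thebibliography}

\end{document}
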